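# The meeting time on the small world to constant order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi and Borrello proved that two random walks on a torus of $N$ vertices with an added random matching meet after an asymptotically exponential time of order $N$. We determine the mean of this time up to $O(1)$ and its distribution function up to $O(1/N)$. For a typical matching there is an explicit correction of order $\log N$, which disappears on averaging over the matching. We also identify the order-one fluctuations. From a stationary start they are an infinitely divisible sum over short cycles. From two distant vertices there is in addition an independent 1-stable term, under a non-arithmetic condition that always holds in dimension at least two.

## 1. Introduction

### The model

Fix $d\ge1$, $\beta\in(0,1)$, and a symmetric, finitely supported probability $\Delta$ on $\mathbb Z^d$ that charges the unit vectors. Let $V=(\mathbb Z/2L\mathbb Z)^d$ and $N=|V|$. Let $\sigma$ be a uniform perfect matching of $V$, with law $\mathbf P$ and expectation $\mathbf E$.

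The walk jumps at rate 1. From $v$ it goes to $\sigma(v)$ with probability $\beta$, and to $v+z$ with probability $(1-\beta)\Delta(z)$. Its jump matrix $M$ is symmetric. Given $\sigma$, let $P_{xy}$ be the law of two independent walks $X,Y$ started at $x,y$. Put
$$T=\inf\{t\ge0:X_t=Y_t\},\qquad m(x,y)=E_{xy}T,\qquad \bar m=N^{-2}\sum_{x,y}m(x,y).$$

The *big world* of Durrett and Jung [3] is the group $\Gamma=\mathbb Z^d*\langle s\mid s^2\rangle$ with step law $\mu=(1-\beta)\Delta+\beta\delta_s$. Let $q_t$ be the law at time $t$ of the rate-1 walk on $\Gamma$ started at the identity $e$. Set
$$G(w)=\int_0^\infty q_t(w)\,dt,\qquad g=G(e),\qquad F=G/g,\qquad \theta=1-F(y-x),$$
where $y-x$ denotes a shortest representative in $\mathbb Z^d$.

### Previous results

For $x\ne y$ and $t>0$, Bertacchi and Borrello [1, Theorem 1.1] showed that
$$P_{xy}(T>tN)=\theta e^{-2t/g}+o(1),$$
both on average over $\sigma$ and in probability. They assume that $y-x$ is fixed or that the distance is at least $(\log\log L)^2$. This refined a result of Durrett [2, Chapter 6]. I know of no sharper asymptotics for $T$ in this model.

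The closest later work is the following.

- Oliveira [4] found the limit law of the full coalescence time of fast-mixing chains, in units of $\bar m$.
- Chen [5] found $\lim\bar m/N$ for random regular graphs. Hermon, Li, Yao and Zhang [6] did so for bounded-degree configuration models, by a method that extends to other locally convergent expanders.
- Koval, Peres and Trapman [7] found the order of the meeting time on the largest Erdős–Rényi component.
- Beyond first order, [8] obtains Gaussian fluctuations for expected meeting times on Erdős–Rényi graphs, and [9] treats the cover time of random regular graphs. Neither covers the present problem.

### New results

Put $\phi=F(s)$, and $\kappa(z)=\phi F(z)$ for $z\in\mathbb Z^d\setminus\{0\}$. Section 2 shows that $\kappa$ is a probability. Define
$$h=\beta\,\frac{1-\phi}{1+\phi}\sum_{z\ne0}\kappa(z)\log\frac1{\kappa(z)}.$$
Call the model *non-arithmetic* if the numbers $\log\kappa(z)$ do not all lie in one lattice $\delta\mathbb Z$. This always holds when $d\ge2$ (Section 2). We write $O_{\mathbf P}(a_N)$ for $a_N$ times a tight sequence.

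**Theorem 1.** There are constants $c,C,C_0>0$ such that the following hold with $\tau=C_0\log N$. In (a) and (b), $x=x_N\ne y=y_N$ are arbitrary deterministic vertices.

(a) *Quenched.*
$$m(x,y)=\frac\theta2\Big(gN+\frac{\log N}h\Big)+O_{\mathbf P}(1),$$
$$\sup_{t\ge\tau}\Big|P_{xy}(T>t)-\theta\Big(1+\frac{\log N}{ghN}\Big)e^{-2t/(gN)}\Big|=O_{\mathbf P}(1/N).$$

(b) *Annealed.*
$$\Big|\mathbf E\,m(x,y)-\frac{\theta gN}2\Big|\le C,\qquad \sup_{t\ge\tau}\big|\mathbf EP_{xy}(T>t)-\theta e^{-2t/(gN)}\big|\le \frac CN.$$

(c) *All pairs at once.* Let $\operatorname{dist}$ be the graph distance in the small world. With probability tending to one, for all $x\ne y$ and $t\ge0$,
$$\big|P_{xy}(T>t)-e^{-2t/(gN)}\big|\le C\Big(e^{-c\operatorname{dist}(x,y)}+\frac{\log N}N\Big).$$

Let $(r_i)$ be a Poisson process on $(0,\infty)$ with intensity $dr/(hr^2)$. Then
$$\mathcal S=\lim_{\varepsilon\downarrow0}\Big(\sum_{r_i>\varepsilon}r_i-\frac1h\log\frac1\varepsilon\Big)$$
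is a totally skewed 1-stable variable.

**Theorem 2.**

(a) $\bar m-gN/2$ converges in law to the non-degenerate infinitely divisible variable $\Xi$ defined in (5.1).

(b) Suppose that the model is non-arithmetic and that $|y_N-x_N|\to\infty$, at any speed. Then, jointly with (a),
$$m(x,y)-\frac\theta2\Big(gN+\frac{\log N}h\Big)\ \Longrightarrow\ \Xi+\frac{c_1-\mathcal S}2,$$
where $\mathcal S$ is independent of $\Xi$ and $c_1$ is given by (2.4).

For distinct starting points in continuous time, Theorem 1 sharpens all four parts of [1, Theorem 1.1] and removes its restrictions on the distance. The error $O_{\mathbf P}(1/N)$ in (a) is optimal for any deterministic approximation (Section 7).

For example, simple random walk on a cycle plus a random matching has $d=1$, $\beta=1/3$, $g=2$ and $h=\frac13\log2$. Hence
$$m(x,y)=\big(1-2^{-|x-y|}\big)\big(N+\tfrac32\log_2N\big)+O_{\mathbf P}(1).$$

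The logarithmic delay is what the entropic cutoff of Hermon, Sly and Sousi [10] suggests, although we do not use their theorem. Several tools are adapted from earlier work:

- exponential approximation, from Aldous and Brown [11];
- the relation between meeting times and Green functions, from [12, Chapter 14] and [5];
- free and forced steps, from Broder and Shamir [13];
- Poisson cycle counts [14], and their role in spectral fluctuations [15];
- Poisson approximation between two growing neighbourhoods, from Barbour and Reinert [16].

**Conventions.** Constants $c,C$ depend only on $d,\Delta,\beta$, and $N$ is large. The symbol $\Lambda$ denotes a bound of the form $C(\log N)^C$. Norms use counting measure, and $\|\cdot\|$ is the $\ell^2$ norm. For $A\subset\Gamma$, $G(A)=\sum_{w\in A}G(w)$.

## 2. The big world

The group $\Gamma$ is non-amenable, so Kesten's theorem [17, §12] gives $q_t(w)\le e^{-\gamma t}$ for some $\gamma>0$. The number $F(w)$ is the probability of ever hitting $w$. By transience and symmetry, $F(w)<1$ for $w\neq e$.

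Every $w\in\Gamma$ has a unique form
$$w=z_0sz_1s\cdots sz_k,\qquad z_i\in\mathbb Z^d,\quad z_1,\dots,z_{k-1}\ne0.$$
We call the $z_i$ *syllables*, and write $\Gamma_k$ for the set of words with $k$ letters $s$. A walk reaching $w$ must visit its successive prefixes. Therefore
$$G(w)=g\phi^k\prod_{i=0}^kF(z_i).\tag{2.1}$$

On $\mathbb Z^d$, the equation $G=\delta_e+G*\mu$ now reads
$$(1-\beta\phi)G=\delta_0+(1-\beta)\Delta*G.$$
So $G|_{\mathbb Z^d}$ is proportional to $\sum_j\rho^j\Delta^{*j}$, where $\rho=(1-\beta)/(1-\beta\phi)<1$. It follows that
$$e^{-C|z|}\le F(z)\le Ce^{-c|z|},\qquad G(\Gamma_0)=\frac1{\beta(1-\phi)}.$$
Comparing the equations at $e$ and at $s$ gives $\phi=\beta g(1-\phi^2)$. Hence $\sum_zF(z)=1+1/\phi$, and $\kappa$ is a probability.

Consequently, for every $k\ge1$,
$$G(\Gamma_k)=c_0:=\frac{1+\phi}{\beta(1-\phi)}.$$
Under the probability $Q_k=G/c_0$ on $\Gamma_k$, the syllables are independent, and $z_1,\dots,z_{k-1}$ have law $\kappa$.

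Let $\xi=-\log\kappa(z)$ with $z\sim\kappa$, and let $\xi_0=-\log G(W)$ with $W\sim Q_1$. Both have all moments. By (2.1), the measure
$$\mathcal U=\sum_wG(w)\,\delta_{-\log G(w)}$$
is a finite measure of mass $G(\Gamma_0)$, plus $c_0$ times the renewal measure with delay $\xi_0$ and step $\xi$. Also $h=\mathbb E\xi/c_0$.

Standard renewal theory [18, Chapter XI] gives
$$\sup_t\mathcal U[t,t+1]\le C,\qquad \mathcal U(-\infty,t)=t/h+O(1)\quad(t\ge0).\tag{2.2}$$
Summing over unit intervals, for $0<p<1$ and $0<\delta\le1$,
$$\#\{G\ge\delta\}\le \frac C\delta,\qquad \sum_{G(w)\le\delta}G(w)^2\le C\delta,\qquad \sum_{G(w)>\delta}G(w)^p\le C_p\delta^{p-1}.\tag{2.3}$$
In the non-arithmetic case the renewal theorem gives
$$\mathcal U(-\infty,t)=\frac th+c_1+o(1),\qquad c_1=G(\Gamma_0)+c_0\Big(\frac{\mathbb E\xi^2}{2(\mathbb E\xi)^2}-\frac{\mathbb E\xi_0}{\mathbb E\xi}\Big).\tag{2.4}$$

Finally, let $d\ge2$. By the Ney–Spitzer theorem [17, §25], every function $v\mapsto e^{\alpha\cdot v}$ with $\rho\sum_v\Delta(v)e^{\alpha\cdot v}=1$ is a pointwise limit of $F(z-v)/F(z)$ along some sequence $z\to\infty$. There are uncountably many such $\alpha$. If all $\log\kappa(z)$ lay in $\delta\mathbb Z$, every such $\alpha$ would lie in $\delta\mathbb Z^d$. So the model is non-arithmetic.

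## 3. Reduction to the Green function

**Lemma 1.** After decreasing $\gamma$, the event $\mathcal G$ that $I-M$ has spectral gap at least $\gamma$ has probability $1-O(N^{-10})$.

*Proof.* Fix a Hamilton cycle of the torus and a small $\alpha>0$. Suppose that $|A|=k\le N/2$, and that at most $\alpha k$ cycle edges and at most $\alpha k$ matching edges leave $A$. Then $k\ge2/\alpha$, and $A$ is a union of at most $\alpha k$ arcs.

There are at most $(eN/(\alpha k))^{\alpha k}(e/\alpha)^{\alpha k}$ such unions. For each, there are at most $(e/\alpha)^{\alpha k}$ choices of $A\cap\sigma A$. A given choice is $\sigma$-invariant with probability at most $(k/N)^{(1-\alpha)k/2}$.

For small $\alpha$, the product of these bounds is at most $(k/N)^{k/4}$. Its sum over $2/\alpha\le k\le N/2$ is $O(N^{-10})$. Cheeger's inequality finishes the proof. ∎

Choose $C_0$ so that $e^{-\gamma\tau}\le N^{-10}$. Define
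$$p_t=e^{-t(I-M)},\qquad Z(x,y)=\int_0^\infty\Big(p_t(x,y)-\frac1N\Big)dt,$$
$$u(v)=\tfrac12\big(Z(v,v)-g\big),\qquad U(x,y)=E_{xy}u(X_T).$$
On $\mathcal G$ we have $|p_t-1/N|\le e^{-\gamma t}$ and $|Z|\le C$. For every matching the gap is at least $cN^{-2}$, so $|Z|\le CN^2$. Thus $\mathcal G^c$ contributes negligibly to all the moments below, and we will not mention it again.

Let $\mathcal L=(I-M)\otimes I+I\otimes(I-M)$, and let $\mathcal E(\Phi,\Phi')=\langle\Phi,\mathcal L\Phi'\rangle$ for functions on $V^2$. For $f:V\to\mathbb R$, the function $\hat f(x,y)=E_{xy}f(X_T)$ is harmonic off the diagonal. Put $\mathcal Q(f,f')=\mathcal E(\hat f,\hat f')$ and $\mathcal Q(f)=\mathcal Q(f,f)$. Then $\mathcal Q$ annihilates constants, and
$$\mathcal E(\Phi,\hat f)=\mathcal Q(\Phi|_{\rm diag},f),\qquad 0\le\mathcal Q(f)\le2\|f\|^2.\tag{3.1}$$
The upper bound follows from the Dirichlet principle, by extending $f$ by zero. Evaluating $\mathcal L\hat f$ on the diagonal gives
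$$\mathcal Q(f)=2\sum_vf(v)\Big(f(v)-\sum_{v'}M(v,v')E_{vv'}[f(X_T);T<\infty]\Big).\tag{3.2}$$

**Lemma 2.** For every matching,
$$m=\frac N2(g-Z)+NU,\tag{3.3}$$
$$\bar m-\frac{gN}2=\frac1N\sum_{x,y}U(x,y)=\sum_vu(v)-\mathcal Q(u).\tag{3.4}$$
On $\mathcal G$, the variance of $NU$ under the uniform law on $V^2$ is at most $2\|u\|^2/\gamma$.

*Proof.* We have $\mathcal LZ=2(\mathbf 1_{\rm diag}-1/N)$. Both sides of (3.3) therefore vanish on the diagonal and solve $\mathcal L\Phi=1$ off it, so they are equal.

Averaging gives the first equality in (3.4). For the second, use (3.1):
$$\sum_vu(v)-\frac1N\sum_{x,y}U(x,y)=\mathcal E(Z/2,U)=\mathcal Q(u).$$
The last claim follows from the Poincaré inequality for $\mathcal L$ and (3.1). ∎

**Lemma 3.** On $\mathcal G$ we have $\bar m\ge cN$ and $m\le CN$. Moreover, uniformly in $x\ne y$ and $t\ge\tau$,
$$P_{xy}(T>t)=\frac{m(x,y)}{\bar m}e^{-t/\bar m}+O(1/N).\tag{3.5}$$

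*Proof.* The bound $m\le CN$ follows from (3.3). The density of $T$ is at most $2(p_tMp_t)(x,y)\le2/N+2e^{-2\gamma t}$. Hence
$$P_{xy}(t<T\le\tau)\le Ce^{-2\gamma t}+2\tau/N.\tag{3.6}$$

Restrict $\mathcal L$ to off-diagonal pairs. Testing with the constant function shows that its least eigenvalue satisfies $0<\lambda\le2/(N-1)$. By interlacing, its other eigenvalues are at least $\gamma$.

Write $1=\psi+r$, where $\psi$ is the projection of $1$ on the first eigenspace. Then $\gamma\|r\|^2\le2N$, and
$$P_{xy}(T>t)=e^{-\lambda t}\psi(x,y)+r_t(x,y),\qquad |r_t|\le C\sqrt Ne^{-\gamma t}.$$
Taking $t=\tau$ gives $|\psi|\le2$. Comparing times $t$ and $\tau$ by (3.6) then gives $|r_t|\le C(e^{-2\gamma t}+\tau/N)$ for $t\le\tau$.

Integrating in $t$ yields $m=\psi/\lambda+O(1)$. Since $\sum\psi=N^2-N-\|r\|^2$, averaging gives $\lambda\bar m=1+O(1/N)$. The claims follow. ∎

## 4. Following a word through the matching

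The group $\Gamma$ acts on $V$ on the right, by $vz=v+z$ and $vs=\sigma(v)$. Then $p_t(x,y)=\sum_wq_t(w)\mathbf 1\{xw=y\}$.

Let $\ell=\lceil\log^2N\rceil$ and $R=\ell\max\{|z|:\Delta(z)>0\}$. Call $w\in\Gamma_k$ *admissible* if $k\le\ell$ and all $|z_i|\le R$. Put
$$G_N(w)=\mathbf 1\{w\text{ admissible}\}\int_0^\tau q_t(w)\,dt.$$
The probability of more than $\ell$ jumps by time $\tau$ is smaller than any power of $1/N$. Hence $0\le G-G_N\le CN^{-10}$, and on $\mathcal G$,
$$Z(x,y)=\sum_wG_N(w)\Big(\mathbf 1\{xw=y\}-\frac1N\Big)+O(N^{-10}).\tag{4.1}$$

In this section $x$ may equal $y$. Condition on $\sigma$ containing a given set $H$ of at most $\ell$ edges, possibly empty. Reveal the path of an admissible word $w\in\Gamma_k$, $k\ge1$:
$$a_1=x+z_0,\qquad b_t=\sigma(a_t),\qquad a_{t+1}=b_t+z_t,\qquad xw=a_{k+1}.$$
Step $t$ is *forced* if the partner of $a_t$ is already known, and *free* otherwise. "Matched" will mean matched by an edge known so far.

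Let $A_w$ be the event that $xw=y$ and some step is free. On $A_w$, the last free step $t$ has $b_t+z_t$ equal to $y$, to $a_t$, or to a previously matched vertex. Therefore
$$\mathbf P(A_w\mid H)\le Ck(k+|H|)/N.\tag{4.2}$$
This argument applies to every reduced word of $V*\langle s\rangle$, admissible or not.

A free step is a *coincidence* if $b_t$ lies within torus distance $4R$ of $x$, $y$, $a_t$ or a previously matched vertex. We use three facts.

1. The probability of at least $j$ coincidences is at most $(\Lambda/N)^j$.
2. A free step $t$ that is not a coincidence is followed by a free step if $t<k$. It gives $xw\ne y$ if $t=k$.
3. A path with $j$ coincidences adds at most $2j+3$ matched vertices to any torus ball of radius $R$.

For the third fact, the pairs $\{b_t,a_{t+1}\}$ produced by free non-coincidence steps are more than $3R$ apart, and at most $2j+1$ new vertices lie outside these pairs.

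Call $H$ *sparse* if each torus ball of radius $R$ contains at most 9 of its vertices. Since $\kappa$ has infinite support,
$$\vartheta:=\max_{|B|\le14}\kappa(B)<1.$$
Let $J_w\subset A_w$ be the event that, in addition, there is exactly one coincidence and there are fewer than $k/2$ forced steps.

**Lemma 4.** Let $H$ be sparse and $1\le k\le\ell$.

(a) For admissible $w\in\Gamma_k$, we have $\mathbf P(J_w\mid H)\le1/(N-4\ell)$.

(b) $\displaystyle N\sum_{w\in\Gamma_k}G_N(w)\,\mathbf P(A_w\setminus J_w\mid H)\le C(1+|H|)e^{-ck}+\Lambda/N.$

*Proof.* Suppose that $A_w$ holds with exactly one coincidence. By fact 2, the coincidence is the last free step, and the free steps are consecutive. Call them $i+1,\dots,i+r$.

(a) Consider the blocks
$$B_0=\{x,y,a_{i+1}\}\cup V(H),\qquad B_j=\{b_{i+j},a_{i+j+1}\}\quad(1\le j<r).$$
They are more than $3R$ apart. The vertex $b_{i+r}$ lies within $R$ of exactly one block $B_q$, and we add it to that block. The new edges then form a *lasso*: a stem of $q$ edges from $B_0$ to $B_q$, and a loop of $r-q$ edges at $B_q$.

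The path changes blocks only along matching edges. It never immediately recrosses an edge, because interior syllables are nonzero. Its last $k-i-r$ steps lead from $B_q$ to $B_0$. These steps therefore cross the whole stem, and if they cross one loop edge, they cross the whole loop.

On $J_w$ we have $k-r<k/2<r$, so they cannot cross the whole lasso. Thus each loop edge is crossed exactly once. Moreover,
$$i+q\le k-r<k/2<i+r,$$
so step $n=\lceil k/2\rceil$ uses a loop edge. This edge is not in $H$ and is used at no other step.

Now expose in a different order. Reveal the first $n-1$ steps from $x$, and the last $k-n$ steps backwards from $y$. Then $J_w$ requires a specified pair of still unmatched vertices to be an edge. This proves (a).

(b) Paths with two or more coincidences contribute at most $\Lambda/N$. For the others, fix $i,r$ with $k-r\ge k/2$, and sample $w\sim Q_k$ one syllable at a time as the path is revealed.

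On the event in question, every ball of radius $R$ contains at most 14 matched vertices. Each prescribed forced step $t\notin\{1,i+r+1\}$ therefore requires $z_{t-1}$ to lie in a known set of at most 14 values. This has conditional probability at most $\vartheta$.

As in (4.2), the requirement on the pair $(z_{i+r},b_{i+r})$ has conditional probability at most $C(k+|H|)/N$. Summing over $i,r$ gives $Ck^2(k+|H|)\vartheta^{k/2-2}/N$. Since $G_N\le c_0Q_k$, this proves (b). ∎

Write $I_w=\mathbf 1\{xw=y\}$ and $\operatorname{fix}(w)=\#\{v:vw=v\}$. Let $\delta_k$ denote a bound of the form $Ce^{-ck}+\Lambda/N$.

**Lemma 5.** The following hold uniformly in $x,y$ and $1\le k\le\ell$.

(a) $\sum_{w\in\Gamma_k}G_N(w)\,|N\mathbf EI_w-1|\le\delta_k$.

(b) For deterministic weights $0\le a\le G_N$,
$$\mathbf E\Big(\sum_{w\in\Gamma_k}a(w)(\operatorname{fix}(w)-1)\Big)^2\le\delta_k.$$

(c) For fixed $\varepsilon\in(0,1]$, the sum
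$$S_\varepsilon=\sum_{w\notin\Gamma_0,\ NG(w)\le\varepsilon}G_N(w)(NI_w-1)$$
satisfies $\mathbf E|S_\varepsilon|\le C\sqrt\varepsilon+o(1)$.

*Proof.* (a) Lemma 4 with $H=\emptyset$ bounds the positive parts, so we need a lower bound on $\mathbf EI_w$.

Suppose first that $x+z_0\ne y-z_k$. If the first $k-1$ steps have no coincidence, then $a_k$ and $y-z_k$ are distinct and unmatched. Hence $N\mathbf EI_w\ge1-\Lambda/N$.

Suppose instead that $x+z_0=y-z_k$. By translation invariance,
$$N\mathbf EI_w=\mathbf E\operatorname{fix}(sz_1\cdots z_{k-1}s).$$
If $z_j+z_{k-j}\ne0$ for some $1\le j<k/2$, take the least such $j$. The displayed word is conjugate to $z_js\cdots sz_{k-j}$, to which the first case applies with equal endpoints. The words with no such $j$ have $Q_k$-mass at most $Ce^{-ck}$.

(b) Let $X=\sum_{\Gamma_k}a(w)\operatorname{fix}(w)$ and $\bar a=\sum_{\Gamma_k}a(w)\le c_0$. By (a), $|\mathbf EX-\bar a|\le\delta_k$.

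Let $H$ be sparse, with at most $k$ edges. By Lemma 4, paths with a free step contribute at most $\bar a+\delta_k$ to $\mathbf E[X\mid H]$. Entirely forced paths contribute at most $2kc_0\vartheta^{k-1}$. Indeed, given $z_0$, at most $2k$ starting points make the first step forced, and each later step costs a factor $\vartheta$.

Expand one factor of $X^2$ as a sum over $(v,w)$, and condition on the edges of that path. They form a sparse set except with probability $\Lambda/N^4$. Hence $\mathbf EX^2\le(\bar a+\delta_k)^2+\Lambda/N^2$, which gives (b).

(c) By (2.1), $\sum_{\Gamma_k}G^{1/2}\le C^k$. So for small $c$, the words with $k\le c\log N$ and $G(w)\le1/N$ have total $G$-mass at most $N^{-1/4}$. By (4.2) we may discard them.

For the remaining words, Lemma 4(b) lets us replace $I_w$ by $\mathbf 1_{J_w}$, defined with $H=\emptyset$, at an $L^1$ cost $O(N^{-c})$. Summing over these words, put
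$$X=N\sum G_N(w)\mathbf 1_{J_w},\qquad \bar a=\sum G_N(w)\le\tau.$$
Then $\mathbf EX=\bar a+O(N^{-c})$.

Expand $X^2$ over pairs $(w,w')$, and condition on the edge set $H$ of the path of $w$. By Lemma 4, the pairs in which $w'$ uses an edge outside $H$ contribute at most $\bar a^2+o(1)$.

In the other pairs, $H$ is a lasso and the path of $w'$ stays in it. That path follows the stem, goes round the loop, and returns. It goes round only once, because on $J_{w'}$ some edge is crossed exactly once. So the two paths have the same edge set, and each such edge set belongs to at most two words, one for each orientation.

By the inequality $2ab\le a^2+b^2$, Lemma 4(a) and (2.3), these pairs contribute at most
$$2N^2\sum_{NG(w)\le\varepsilon}G_N(w)^2\,\mathbf P(J_w)\le C\varepsilon.$$
Thus $\mathbf E(X-\bar a)^2\le C\varepsilon+o(1)$. ∎

## 5. Short cycles and the stationary meeting time

A *cycle with label* $(z_1,\dots,z_k)$, where $k\ge1$ and $z_i\in\mathbb Z^d\setminus\{0\}$, is a sequence of distinct vertices $a_1,b_1,\dots,a_k,b_k$ such that
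$$b_i=\sigma(a_i),\qquad a_{i+1}=b_i+z_i\qquad(\text{indices mod }k).$$
We identify cycles, and labels, under the $2k$ rotations and reversals. Reversal sends the label to $(-z_k,\dots,-z_1)$, up to rotation. A class $\mathfrak c$ of labels is a *type*. Let $1/\lambda_{\mathfrak c}$ be the number of these symmetries that fix a label of type $\mathfrak c$. Let $\Pi_{\mathfrak c}$ be independent Poisson variables with means $\lambda_{\mathfrak c}$.

The coset space $\mathcal B_{\mathfrak c}=\langle sz_1\cdots sz_k\rangle\backslash\Gamma$ is the big world with one cycle of type $\mathfrak c$. On it, define
$$u_{\mathfrak c}(v)=\tfrac12\sum_{w\ne e}G(w)\mathbf 1\{vw=v\}.$$
Define $\mathcal Q_{\mathfrak c}$ by (3.2), using the $\mu$-walk on $\mathcal B_{\mathfrak c}$. It is continuous on $\ell^1$, and $|\mathcal Q_{\mathfrak c}(f)|\le2\|f\|_1^2$ for $f\ge0$.

If $w\ne e$ fixes $v\in\mathcal B_{\mathfrak c}$, its path goes from $v$ to the cycle and round it. So each $w\ne e$ has only finitely many such pairs $(\mathfrak c,v)$. Put $\chi(e)=0$, and for $w\neq e$ put
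$$\chi(w)=\sum_{\mathfrak c}\lambda_{\mathfrak c}\,\#\{v\in\mathcal B_{\mathfrak c}:vw=v\}.$$
The limit in Theorem 2(a) is
$$\Xi=\frac12\sum_wG(w)(\chi(w)-1)+\sum_{\mathfrak c}(\Pi_{\mathfrak c}-\lambda_{\mathfrak c})\|u_{\mathfrak c}\|_1-\sum_{\mathfrak c}\Pi_{\mathfrak c}\mathcal Q_{\mathfrak c}(u_{\mathfrak c}).\tag{5.1}$$
We will see that the three series converge absolutely, in $L^2$ and in $L^1$, respectively.

**Lemma 6.**

(a) The numbers of cycles of finitely many types converge jointly in law to the $\Pi_{\mathfrak c}$. The same holds conditionally on any $O(\sqrt N)$ prescribed edges, for the cycles that avoid those edges.

(b) For fixed $r$, with probability tending to one, every ball of radius $r$ in the small world is isomorphic, with its edge labels, to a ball in $\Gamma$ or in some $\mathcal B_{\mathfrak c}$.

*Proof.* (a) A label of length $k$ has $(1+o(1))N^k$ placements, each present with probability $(1+o(1))N^{-k}$. Each cycle is counted $1/\lambda_{\mathfrak c}$ times. The same count applies to disjoint families of cycles.

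A union of distinct overlapping cycles has more matching edges than freely chosen positions, so it contributes $O(1/N)$. Hence the joint factorial moments converge to the Poisson ones. Deleting $O(\sqrt N)$ vertices does not affect these estimates.

(b) Exploring a ball takes a bounded number of free steps. Each lands within a given bounded distance of an earlier vertex with probability $O(1/N)$. By a union bound over the $N$ centres, with probability $1-O(1/N)$ no exploration has two such steps. With no such step the explored copies of $\mathbb Z^d$ form a tree, and with one they contain a single cycle. ∎

For a finite set $A\subset\Gamma\setminus\{e\}$, put
$$u^A(v)=\tfrac12\sum_{w\in A}G(w)\mathbf 1\{vw=v\}$$
on $V$, and define $u^A_{\mathfrak c}$ on $\mathcal B_{\mathfrak c}$ by the same formula.

**Lemma 7.** We have $\mathbf E\|u\|^2+\mathbf E(\sum_vu(v))^2\le C$. Moreover, as $N\to\infty$ and then $A\uparrow\Gamma\setminus\{e\}$,
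$$\mathbf E\|u-u^A\|^2\to0,\qquad \mathbf E\Big(\sum_v(u-u^A)(v)+\frac{g+G(A)}2\Big)^2\to0.$$

*Proof.* Let $D_t(v)$ be the sum of $q_t(w)\mathbf 1\{vw=v\}$ over admissible $w\notin A\cup\{e\}$. By (4.1),
$$2(u-u^A)=\int_0^\tau D_t\,dt+O(\tau/N).$$
On $\mathcal G$ we have $0\le D_t\le e^{-\gamma t}+1/N$. By (4.2),
$$\mathbf ED_t(v)\le \frac{C\epsilon_A(t)}N,\qquad \epsilon_A(t):=\sum_kk^2q_t(\Gamma_k\setminus A)\le(1+t)^2.$$
Multiplying the two bounds and summing over $v$ gives
$$\mathbf E[\|D_t\|^2;\mathcal G]\le C(e^{-\gamma t}+1/N)\,\epsilon_A(t).\tag{5.2}$$
Minkowski's inequality and dominated convergence give the two claims about norms.

For the sums, (4.1) gives
$$2\sum_v(u-u^A)(v)+g+G(A)=\sum_{w\notin A\cup\{e\}}G_N(w)(\operatorname{fix}(w)-1)+o(1).$$
By Lemma 5(b), the words with $k>k_0$ contribute at most $Ce^{-ck_0}+o(1)$ in $L^2$.

For admissible $w\ne e$ with $k\le k_0$, we have $\mathbf E\operatorname{fix}(w)^2\le Ck_0^4$. To see this, condition on one closed path, apply (4.2), and note that at most $2k_0$ starting points give an entirely forced path. So these words contribute at most $Ck_0^2$ times their total $G$-mass. That mass is finite and tends to zero as $A$ increases. ∎

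**Proof of Theorem 2(a).** By (3.4), (3.1) and Lemma 7, the variable $\bar m-gN/2$ is approximated in probability, as $N\to\infty$ and then $A$ increases, by
$$-\frac{g+G(A)}2+\sum_vu^A(v)-\mathcal Q(u^A).\tag{5.3}$$

Fix $A$. By Lemma 6, with probability tending to one, $u^A$ is a sum of copies of the $u^A_{\mathfrak c}$, one for each cycle of finitely many types. The number of copies is tight, and their mutual distances tend to infinity.

We next check that $\mathcal Q(u^A)$ is determined locally. Start two walks from stationarity. By time $N^{3/2}$ they visit a given state $(v,v)$ with probability at most $(1+2N^{3/2})/N^2$. By Markov's inequality, they have not met by then with probability at most $CN^{-1/2}$. Together with (3.6) and mixing at time $\tau$, this gives, uniformly on $\mathcal G$,
$$P_{xy}(T>t_0,\ X_T=v)\le Ce^{-2\gamma t_0}+o(1).$$
We may therefore truncate (3.2) at a fixed time $t_0$, apply Lemma 6(b), and then let $t_0\to\infty$. Each cycle of type $\mathfrak c$ contributes $\mathcal Q_{\mathfrak c}(u^A_{\mathfrak c})+o_{\mathbf P}(1)$, and the cross terms vanish.

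So (5.3) equals a function of finitely many cycle counts plus $o_{\mathbf P}(1)$. It converges in law to the variable $\Xi_A$ obtained from (5.1) by restricting $w$ to $A\cup\{e\}$ and replacing $u_{\mathfrak c}$ by $u^A_{\mathfrak c}$.

It remains to let $A$ increase. For $w\ne e$, Lemma 6 and the bound on $\mathbf E\operatorname{fix}(w)^2$ give $\mathbf E\operatorname{fix}(w)\to\chi(w)$. Lemma 5(a) and Fatou's lemma then give $\sum_wG(w)|\chi(w)-1|<\infty$.

Lemma 5(b) bounds the variance of the limit of $\sum_vu^A(v)$, uniformly in $A$. By monotone convergence,
$$\sum_{\mathfrak c}\lambda_{\mathfrak c}\|u_{\mathfrak c}\|_1^2<\infty.$$
Thus (5.1) converges as stated, and $\Xi_A\to\Xi$ in $L^1$. This proves $\bar m-gN/2\Rightarrow\Xi$.

Each $\Xi_A$ is infinitely divisible, so $\Xi$ is too. There are infinitely many types of length one, and they have $\lambda_{\mathfrak c}=1$. Hence some type has $0<\|u_{\mathfrak c}\|_1<1/2$. The coefficient of its $\Pi_{\mathfrak c}$ in (5.1) is at least $\|u_{\mathfrak c}\|_1-2\|u_{\mathfrak c}\|_1^2>0$. So $\Xi$ has unbounded support. ∎

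## 6. Individual entries of the Green function

Define
$$\zeta(x,y)=N\big(Z(x,y)-G(y-x)\big)+\frac{\log N}h.$$

**Proposition 8.**

(a) Uniformly in $x,y$, equal or not,
$$\mathbf EZ(x,y)=G(y-x)+O(1/N),\qquad \mathbf E|\zeta(x,y)|\le\Lambda,\qquad \mathbf E|\zeta(x,y)|^p\le C_p\quad(0<p<1).$$

(b) Under the assumptions of Theorem 2(b),
$$\big(\bar m-gN/2,\ \zeta(x,y)\big)\Longrightarrow(\Xi,\ \mathcal S-c_1),$$
with independent coordinates.

*Proof of (a).* By (4.1),
$$N\big(Z(x,y)-G(y-x)\big)=\sum_{w\notin\Gamma_0}G_N(w)(NI_w-1)-G(\Gamma_0)+o(1).$$
The first two claims follow from Lemma 5(a). Splitting the sum at $NG(w)=\varepsilon$ gives
$$\zeta(x,y)=\sum_{w\notin\Gamma_0,\ NG(w)>\varepsilon}NG(w)I_w+\Big[\frac{\log N}h-\mathcal U\Big(-\infty,\log\frac N\varepsilon\Big)\Big]+S_\varepsilon+o(1).\tag{6.1}$$

Take $\varepsilon=1$. The bracket is bounded by (2.2), and $S_1$ is bounded in $L^1$. By subadditivity of $t\mapsto t^p$, the $p$-th moment of the first sum is at most
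$$\sum_{w\notin\Gamma_0,\ NG(w)>1}\Big(N^{p-1}G(w)^p+G(w)|N\mathbf EI_w-1|\Big).$$
This is bounded by (2.3) and Lemma 5(a).

*Proof of (b).* Fix $\varepsilon\in(0,1)$ and let
$$\mathcal W=\{w\notin\Gamma_0:\varepsilon<NG(w)\le1/\varepsilon\}.$$
These words are admissible and have $k\le C\log N$. By (2.4), $N^{-1}\sum_{\mathcal W}\delta_{NG(w)}$ converges to $dr/(hr^2)$ on $(\varepsilon,1/\varepsilon]$. Also
$$\sum_{w\in\mathcal W}|\mathbf EI_w-1/N|=o(1).\tag{6.2}$$
For (6.2), use Lemma 5(a) when $k>k_0$. When $k\le k_0$, use (4.2) and $G(\mathcal W\cap\Gamma_k)\to0$. Then let $k_0\to\infty$.

We show that $\sum_{\mathcal W}I_w\delta_{NG(w)}$ converges to the Poisson process with this intensity, independently of the cycle counts.

*Step 1: cutting the words in two.* Let $K_N=\min(|y-x|/3,\log\log N)$. Let $\mathcal W'\subset\mathcal W$ consist of the words with
$$|z_0|,|z_k|\le K_N,\qquad \kappa(z_i)\ge N^{-1/100}\quad(0<i<k).$$
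Given $z_0$ and $z_k$, the renewal measure of an interval of length $2\log(1/\varepsilon)$ is at most $C_\varepsilon$. So the words of $\mathcal W$ violating the first condition have $G$-mass at most $C_\varepsilon e^{-cK_N}$. Those violating the second have mass at most $\Lambda N^{-1/200}$, since $\sum\kappa^{1/2}<\infty$. Hence $|\mathcal W\setminus\mathcal W'|=o(N)$.

For $w\in\mathcal W'$, consider the prefixes $w_j=z_0s\cdots sz_j$. We have $G(w_0)=N^{-o(1)}$ and $G(w_{k-1})=N^{-1+o(1)}$. Let $\alpha$ be the first prefix with $G(\alpha)\le N^{-1/2}$, and write $w=\alpha s\omega^{-1}$. By (2.1),
$$G(\alpha)\ge N^{-0.51},\qquad G(\omega)\ge\varepsilon N^{-1/2}.$$
The event $xw=y$ says that $\sigma(y\omega)=x\alpha$.

Let $\mathcal T_x$ be the set of all prefixes $w_j$ strictly preceding the corresponding $\alpha$. No $\alpha$ belongs to $\mathcal T_x$, since elements of $\mathcal T_x$ have $G>N^{-1/2}$. Let $\mathcal T_y$ be the set of all prefixes of the words $\omega$, in the same sense, including $\omega$ itself. Regard $\mathcal T_x$ and $\mathcal T_y$ as disjoint forests. By (2.3), both have size at most $C_\varepsilon\sqrt N$.

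*Step 2: a coupling.* Give each element $p$ of the two forests an independent uniform label $\eta_p\in V$. A root $z$ has position $\operatorname{pos}(z)=x+z$ in $\mathcal T_x$, and $\operatorname{pos}(z)=y+z$ in $\mathcal T_y$. Define the other positions, including those of the words $\alpha$, by
$$\operatorname{pos}(psz)=\eta_p+z.$$

Process $\mathcal T_x$ and then $\mathcal T_y$, parents before children. Accept the edge $\{\operatorname{pos}(p),\eta_p\}$ if its endpoints are distinct and both unmatched. Otherwise do nothing. Finally, complete the matching uniformly. An accepted partner is uniform among the available vertices, so the resulting matching has law $\mathbf P$.

Put $\hat I_w=\mathbf 1\{\eta_\omega=\operatorname{pos}(\alpha)\}$ for $w\in\mathcal W'$, and $\hat I_w=0$ otherwise. Then $\mathbf E\hat I_w=1/N$ on $\mathcal W'$. If $\hat I_w=1$ and the $k$ edges proposed along $w$ are accepted, then $I_w=1$.

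Condition on $\hat I_w=1$. Consider the points $\operatorname{pos}(p)$ and $\eta_p$ for all $p$ processed no later than $\omega$. Each is either a constant, or one of the remaining independent labels plus a constant. The constant points are distinct, because $K_N\le|y-x|/3$. Points involving the same label are also distinct; for $\eta_\omega=\operatorname{pos}(\alpha)$ this uses $\alpha\notin\mathcal T_x$.

Thus any two of these points coincide with probability at most $1/N$. An edge along $w$ is therefore rejected with conditional probability at most $C_\varepsilon N^{-1/2}\log N$. This gives $\sum_{\mathcal W}\mathbf E(\hat I_w-I_w)_+=o(1)$. Combining it with (6.2) and $|\mathcal W\setminus\mathcal W'|=o(N)$,
$$\sum_{w\in\mathcal W}\mathbf E|I_w-\hat I_w|=o(1).$$

*Step 3: the Poisson limit.* Let $\mathcal A_\omega$ be the set of $\alpha$ paired with $\omega$. By (2.3), $|\mathcal A_\omega|\le CN^{0.51}$. For numbers $f_w\in[0,1]$, condition on the labels of $\mathcal T_x$. The conditional expectation of $\prod_w(1-f_w\hat I_w)$ is
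$$\prod_\omega\Big(1-\frac1N\sum_{\alpha\in\mathcal A_\omega}f_{\alpha s\omega^{-1}}+e_\omega\Big),$$
where Bonferroni's inequalities give
$$0\le e_\omega\le\frac1N\#\{\alpha\ne\alpha'\in\mathcal A_\omega:\operatorname{pos}(\alpha)=\operatorname{pos}(\alpha')\}.$$
Now $\mathbf E\sum_\omega e_\omega\le N^{-2}\sum_\omega|\mathcal A_\omega|^2=o(1)$. So the expectation of the product is $\exp(-N^{-1}\sum_{\mathcal W'}f_w)+o(1)$. This is convergence of the Laplace functionals to the Poisson ones.

*Step 4: independence.* Condition on all the labels. By Lemma 6(a), the counts of cycles avoiding the accepted edges converge to $(\Pi_{\mathfrak c})$. They are thus asymptotically independent of $(\hat I_w)$.

The full cycle counts dominate these counts and have the same limit law. So the two agree with probability tending to one. Section 5 approximates $\bar m-gN/2$ in probability by functions of finitely many cycle counts, which gives the required independence.

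*Step 5: removing the truncation.* By (2.3) and Lemma 5(a), the probability that $I_w=1$ for some $w\notin\Gamma_0$ with $NG(w)>1/\varepsilon$ is at most $C\varepsilon$. By (2.4), the bracket in (6.1) tends to $-h^{-1}\log(1/\varepsilon)-c_1$. Lemma 5(c) controls $S_\varepsilon$. Letting $\varepsilon\downarrow0$ proves (b). ∎

## 7. Proofs of the main results

### Theorems 1(a) and 2(b)

Write $\zeta(v)=\zeta(v,v)$, so that $Nu(v)=\frac12\zeta(v)-\frac{\log N}{2h}$. By (3.3) and the Markov property at time $\tau$,
$$m(x,y)=\frac{\theta gN}2+\frac{\log N}{2h}P_{xy}(T>\tau)-\frac{\zeta(x,y)}2+R_1+R_2,\tag{7.1}$$
where
$$R_1=\tfrac12E_{xy}[\zeta(X_T);T\le\tau],\qquad R_2=E_{xy}[NU(X_\tau,Y_\tau);T>\tau].$$

Meeting requires at least $D=\operatorname{dist}(x,y)$ jumps. A Poisson tail bound up to time $D/8$, followed by (3.6), gives on $\mathcal G$
$$P_{xy}(T\le\tau)\le Ce^{-cD}+2\tau/N.\tag{7.2}$$
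If $|y-x|\to\infty$, then $D\to\infty$ in probability by (4.2).

*The term $R_2$.* The law of $(X_\tau,Y_\tau)$ has density $1+O(N^{-9})$ with respect to the uniform law on $V^2$. Under the uniform law, $NU$ has mean $\bar m-gN/2$. Its second moment is $O_{\mathbf P}(1)$, by Lemmas 2 and 7. The Cauchy–Schwarz inequality gives
$$R_2=\bar m-\frac{gN}2+O_{\mathbf P}(1)\big(P_{xy}(T\le\tau)^{1/2}+N^{-9}\big).$$
So $R_2$ is tight. If $|y-x|\to\infty$, it equals $\bar m-gN/2+o_{\mathbf P}(1)$.

*The term $R_1$.* After meeting, both walks stay put for a unit of time with probability at least $e^{-2}$. Therefore
$$|R_1|\le C\int_0^{\tau+1}\sum_wq_t(w)\,p_t(y,xw)\,|\zeta(xw)|\,dt.$$

For fixed $w$, the variables $\zeta(xw)$ and $\zeta(x)$ have the same law. Indeed, by translation invariance neither law depends on $x$, and $w$ permutes $V$, so we may average over $x$. Using $p_t\le e^{-\gamma t}+1/N$ and $\mathbf E|\zeta(x)|\le\Lambda$, we obtain
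$$|R_1|\le C\sum_wB_N(w)|\zeta(xw)|+o_{\mathbf P}(1),$$
where
$$B_N(w)=\int_0^\infty q_t(w)\min\{p_t(y,xw),e^{-\gamma t}\}\,dt\ \le\ b(w):=\sum_{j\ge0}\frac{\mu^{*j}(w)}{(1+\gamma)^{j+1}}.$$

For $p<1$ close enough to 1,
$$\sum_wb(w)^p\le\sum_j(1+\gamma)^{-pj}\,|\operatorname{supp}\mu|^{(1-p)j}<\infty.$$
By Proposition 8(a), for every $A\subset\Gamma$,
$$\mathbf E\Big(\sum_{w\notin A}b(w)|\zeta(xw)|\Big)^p\le C_p\sum_{w\notin A}b(w)^p.$$
Thus $R_1$ is tight. If $D\to\infty$ in probability, then $B_N(w)\to0$ in probability for each $w$. The same bound then gives $R_1=o_{\mathbf P}(1)$.

*Conclusion.* Equation (7.1) first gives $m(x,y)=\theta gN/2+O_{\mathbf P}(\log N)$. Lemma 3 and Theorem 2(a) then give
$$P_{xy}(T>\tau)=\theta+O_{\mathbf P}(\log N/N).$$
Substituting this into (7.1),
$$m(x,y)-\frac\theta2\Big(gN+\frac{\log N}h\Big)=-\frac{\zeta(x,y)}2+R_1+R_2+o_{\mathbf P}(1).$$
Proposition 8 now yields the first claim of Theorem 1(a), and Theorem 2(b). The second claim of Theorem 1(a) follows from (3.5) and $\bar m=gN/2+O_{\mathbf P}(1)$. ∎

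### Theorem 1(b)

By (3.4), (3.1) and Lemma 7,
$$\mathbf E|\bar m-gN/2|\le C.\tag{7.3}$$
Put $z=y-x$. By (3.3) and Proposition 8(a), the claim about the mean reduces to $\mathbf E[NU(x,y)]=O(1)$. By translation invariance,
$$\mathbf E[NU(x,y)]=\mathbf E\sum_vU(v,v+z).$$

Define
$$\Phi(a,b)=\int_0^\infty\Big(\sum_vp_t(a,v)p_t(b,v+z)-\frac1N\Big)dt.$$
Then $\mathcal L\Phi(a,b)=\mathbf 1\{b=a+z\}-1/N$. By (3.1) and (3.4), for any constant $c'$,
$$\Big|\sum_vU(v,v+z)-\Big(\bar m-\frac{gN}2\Big)\Big|=|\mathcal Q(\Phi|_{\rm diag},u)|\le2\,\|\Phi|_{\rm diag}-c'\|\,\|u\|.$$

On the diagonal,
$$\sum_vp_t(a,v)p_t(a,v+z)=\sum_{w,w'}q_t(w)q_t(w')\mathbf 1\{awzw'=a\}.$$
On $\mathcal G$ this is within $e^{-2\gamma t}$ of $1/N$. The terms in which $wzw'$ is trivial in $V*\langle s\rangle$ depend on neither $a$ nor $\sigma$. The other terms are nonnegative, and by (4.2) their sum has expectation at most $C(1+t)^2/N$.

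The argument for (5.2), integrated over $[0,\tau]$, therefore gives $\mathbf E\|\Phi|_{\rm diag}-c'\|^2\le C$ for a suitable constant $c'$. The Cauchy–Schwarz inequality, Lemma 7 and (7.3) prove the claim about the mean.

Finally, replacing $\bar m$ by $gN/2$ in (3.5) costs at most $C|\bar m-gN/2|/N$, uniformly in $t$. Taking expectations and using (7.3) proves the claim about the law. ∎

### Theorem 1(c)

By (3.5), for $t\ge\tau$,
$$P_{xy}(T>t)=P_{xy}(T>\tau)\,e^{-(t-\tau)/\bar m}+O(1/N).$$
By (7.3), $|\bar m-gN/2|\le\log N$ with probability tending to one. Now apply (7.2), which also covers $t\le\tau$. ∎

### Two consequences

**Optimality.** Suppose that deterministic functions approximated $P_{xy}(T>t)$ within $o_{\mathbf P}(1/N)$ at $t=N$ and $t=2N$. Since $\theta\ge c$, equation (3.5) shows that the ratio of these two probabilities is $e^{-N/\bar m}+O(1/N)$ with probability tending to one. Then $\bar m$ would lie, with probability tending to one, in a deterministic interval of bounded length. This contradicts the unbounded support of $\Xi$.

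**Hitting times have no logarithmic term.** The mean hitting time of $y$ from $x$ is $N(Z(y,y)-Z(x,y))$. By Proposition 8(a), it equals
$$\theta gN+\zeta(y,y)-\zeta(x,y)=\theta gN+O_{\mathbf P}(1).$$
On the torus, the mean meeting time is exactly half the mean hitting time. On the small world it exceeds that half by $\theta\log N/(2h)+O_{\mathbf P}(1)$.
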